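\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{Curvature and the Saturation of Matching Pursuits\\ in Wavelet Dictionaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how fast greedy pursuits can converge in a continuously parametrized wavelet dictionary. We use the Cauchy wavelets of order $\nu$, whose atoms form a hyperbolic plane of curvature $-4/\nu$, and we show that this curvature sets the limit. First, Matching Pursuit with weakness factor $\alpha$ attains every rate $n^{-\gamma}$ of best $n$-term approximation with $\gamma<\alpha\sqrt\nu/40-1$. A discretization of fixed density radius only changes $\alpha$ by a constant factor. Second, the order $\sqrt\nu$ is sharp: for $\alpha<1$ and large $\nu$, every nonzero signal admits a realization whose error stays above a multiple of $n^{-C_\alpha\sqrt\nu}$. Third, orthogonalization does not remove this barrier. On a sum of two nearby atoms, every realization of Orthogonal Matching Pursuit with exact selection has an error of at least $c\,n^{-C\sqrt\nu}$.
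\end{abstract}

\section{Introduction}
\label{sec:intro}

Matching Pursuit (MP) \cite{mz} expands a signal over a redundant dictionary by repeatedly subtracting the atom best correlated with the residual. Orthogonal Matching Pursuit (OMP) \cite{prk} also recomputes all the coefficients at each iteration. In many applications the atoms are translated and dilated copies of one function, and the dictionary is a smooth manifold in the signal space. Jacques and De Vleeschouwer \cite{jd} used the geometry of this manifold to compare the continuous MP with its discretizations. Their theorems assume a positive \emph{greedy factor}, which forces exponential convergence. They left this assumption unverified for the wavelet dictionary, and they raised the convergence of continuous OMP as a problem for future work.

The general theory does not fill this gap. On the convex hull of an arbitrary dictionary, the best $n$-term error is $O(n^{-1/2})$, but the sharp exponent for MP is only $0.182\ldots$ \cite{sil,ks}. Optimal rates are known for nearly orthogonal dictionaries \cite{liv,cdd}, and a continuous dictionary is never nearly orthogonal. The question is therefore: \emph{at which rate does a pursuit converge in a wavelet dictionary, and which geometric quantity decides this rate?}

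We study this question for the Cauchy wavelets, which are essentially the only wavelets with a holomorphic transform \cite{hkpa}. They depend on an order $\nu$, and their dictionary has constant curvature $-4/\nu$. A ball of radius $r$ thus has a volume growing like $e^{2r/\sqrt\nu}$. Our results rest on the competition between this growth and the speed at which a pursuit spreads its own errors over the manifold.

The outcome is threefold. First, whenever the best $n$-term error of a signal is $O(n^{-\gamma})$ with $\gamma<\alpha\sqrt\nu/40-1$, the error of MP with weakness factor $\alpha$ is also $O(n^{-\gamma})$ (Theorem~\ref{th:rate}). No incoherence or separation is assumed. Second, for every $\alpha<1$ and large $\nu$, this guarantee breaks down beyond $\gamma=C_\alpha\sqrt\nu$ (Theorem~\ref{th:sat}). The weak MP therefore \emph{saturates}, at an exponent comparable to the inverse square root of the absolute curvature. Third, OMP meets a barrier of the same order, even with exact selection and on signals made of two atoms (Theorem~\ref{th:omp}). Orthogonalization can thus improve the exponent guaranteed by MP by at most a constant factor.

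Section~\ref{sec:geo} describes the dictionary and its geometry, and Section~\ref{sec:mp} defines the pursuits. The three theorems are proved in Sections~\ref{sec:rate}, \ref{sec:sat} and \ref{sec:omp}, with four technical proofs placed in the appendices. Earlier work is discussed in Section~\ref{sec:related}, and open problems in Section~\ref{sec:concl}.

\section{Dictionary, Parametrization and Hyperbolic Geometry}
\label{sec:geo}

Our signals are the functions of $L^2(\Rbb)$ with spectrum in $[0,\infty)$. A real signal is identified with its analytic part. Fix a real number $\nu\ge2$. The \emph{Cauchy wavelet} $g$ has unit norm and Fourier transform proportional to $\xi^{(\nu-1)/2}e^{-\xi}$ for $\xi>0$. Its atoms are $a^{-1/2}g((t-b)/a)$, with $b\in\Rbb$ and $a>0$.

We use the standard model on the unit disk $\Dbb$ \cite{dp,hkz}, with the parameter $\lambda=(b+ia-i)/(b+ia+i)$. The signal space is unitarily equivalent to the Bergman space $\Hc=\Hc_\nu$ of holomorphic functions on $\Dbb$ with
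$$
\|u\|^2=\frac{\nu-1}{\pi}\int_\Dbb|u(z)|^2(1-|z|^2)^{\nu-2}\,\ud A(z)<\infty,
$$
where $A$ is the area measure. This space is defined for every $\nu>1$. Up to unimodular factors, which do not affect a pursuit, the atoms and the wavelet transform become
$$
g_\lambda(z)=\frac{(1-|\lambda|^2)^{\nu/2}}{(1-\bar\lambda z)^{\nu}},\qquad
Wu(\lambda)=\scp{u}{g_\lambda}=(1-|\lambda|^2)^{\nu/2}u(\lambda).
$$
The atoms are linearly independent. With $\ud\omega=\pi^{-1}(1-|z|^2)^{-2}\ud A$ and $\mu=(\nu-1)\omega$, we have
\begin{equation}
\label{eq:iso}
\scp{u}{v}=\int Wu\,\overline{Wv}\,\ud\mu .
\end{equation}
The function $Wu$ tends to zero at the boundary, so $\|u\|_*=\max|Wu|$ is attained, and $\|u\|_*\le\|u\|$.

As in \cite{jd}, we measure lengths with the metric induced by the dictionary, here after factoring out the phase of the atoms. This metric is $\sqrt\nu\,|\ud\lambda|/(1-|\lambda|^2)$, and its curvature is $-4/\nu$. Writing $m_x(z)=(x-z)/(1-\bar xz)$, the geodesic distance is $d(x,z)=\sqrt\nu\,\operatorname{artanh}|m_x(z)|$. Each M\"obius map preserves $d$ and $\omega$, and corresponds to a unitary operator that permutes the atoms up to phases. We can therefore \emph{center} any argument at a given point, that is, move this point to $0$.

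The correlation of two atoms and the volume of a ball are
$$
|\scp{g_x}{g_z}|=\kappa(d(x,z)),\quad \kappa(r)=\cosh^{-\nu}(r/\sqrt\nu),\qquad
\mu(B(x,r))=(\nu-1)\sinh^2(r/\sqrt\nu).
$$
Since $t^{-2}\log\cosh t$ is decreasing and bounded by $1/2$, the value $\kappa(r)$ decreases with $\nu$, and
\begin{equation}
\label{eq:kappa}
e^{-r^2/2}\le\kappa(r)\le16\,e^{-2r}\qquad(\nu\ge4).
\end{equation}
We also have $\mu(B(x,1))\ge1/2$ and $\mu(B(x,r))\le r^2e^{2r/\sqrt\nu}$. Hence
\begin{equation}
\label{eq:vol}
\int e^{-s\,d(x,z)}\,\ud\mu(z)\quad\text{is finite if } s>\tfrac2{\sqrt\nu},\quad\text{and at most }\tfrac{16}{s^2}\text{ if } s\ge\tfrac4{\sqrt\nu}.
\end{equation}
By centering and the subharmonicity of $|u|^q$, for every $q>0$,
\begin{equation}
\label{eq:submean}
|Wu(x)|^q\le C_{q,\nu}\int_{B(x,1)}|Wu|^q\,\ud\mu .
\end{equation}

\begin{lemma}
\label{lem:local}
Let $\|u\|_*=1$.
\begin{enumerate}
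\item[(i)] If $u(0)=1$, then $|u(z)-1|\le3\nu|z|^2$ and $|Wu(z)|\ge1-4\nu|z|^2$ for $|z|\le\nu^{-1/2}$.
\item[(ii)] If $u(0)=0$, then $|Wu(z)|\le2\,d(0,z)$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|u(z)|\le(1-|z|^2)^{-\nu/2}$, which is at most $2$ for $|z|\le\nu^{-1/2}$. In case (i), this bound also forces $u'(0)=0$. Apply the Schwarz lemma on the disk $|z|\le\nu^{-1/2}$, to $u-1$ in case (i) and to $u$ in case (ii). The claims follow from $(1-|z|^2)^{\nu/2}\ge1-\nu|z|^2/2$ and $\sqrt\nu|z|\le d(0,z)$. Outside this disk, (ii) is trivial.
\end{proof}

\section{Matching Pursuit in the Continuous Dictionary}
\label{sec:mp}

Given a weakness factor $\alpha\in(0,1]$, a \emph{realization} of the continuous pursuit cMP$(\alpha)$ of $f\in\Hc$ is a sequence $(\lambda_n)_{n\ge0}$ in $\Dbb$ such that, with $R^0f=f$,
$$
R^{n+1}f=R^nf-c_n\,g_{\lambda_n},\qquad c_n=WR^nf(\lambda_n),\qquad |c_n|\ge\alpha\,t_n,\qquad t_n=\|R^nf\|_* .
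$$
Since $\|R^{n+1}f\|^2=\|R^nf\|^2-|c_n|^2$, we always have $t_n\to0$. The greedy factor of \cite{jd} is $\inf\|u\|_*/\|u\|$. It is zero here, as a sum of many distant atoms shows.

The discrete pursuit dMP$(\alpha)$ restricts both $\lambda_n$ and the supremum defining $t_n$ to a countable set $\Lambda_{\rm d}$. The pursuit gMP$(\alpha)$ of \cite{jd} refines the points of $\Lambda_{\rm d}$ by a gradient ascent of $|WR^nf|$. The \emph{density radius} of $\Lambda_{\rm d}$ is $\rho=\sup_x\inf_{k\in\Lambda_{\rm d}}d(x,k)$. The comparison made in \cite{jd} survives without a greedy factor.

\begin{proposition}
\label{prop:disc}
If $\rho<1/2$, every realization of dMP$(\alpha)$ or gMP$(\alpha)$ is a realization of cMP$(\alpha')$ with $\alpha'=\alpha(1-4\rho^2)$.
\end{proposition}

\begin{proof}
Centering at a maximizer of $|Wu|$, Lemma~\ref{lem:local}(i) gives $\sup_{\Lambda_{\rm d}}|Wu|\ge(1-4\rho^2)\|u\|_*$. An ascent can only increase $|Wu|$.
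\end{proof}

Our benchmark is the best $n$-term error $\sigma_n(f)=\inf\|f-u\|$, where $u$ runs over the linear combinations of at most $n$ atoms with arbitrary parameters.

\begin{definition}
The \emph{saturation order} $\gamma_*(\nu,\alpha)$ is the supremum of the $\gamma\ge0$ with the following property: if $\sigma_n(f)=O(n^{-\gamma})$, then $\|R^nf\|=O(n^{-\gamma})$ for every realization of cMP$(\alpha)$.
\end{definition}

\section{Optimal Rates of Matching Pursuit}
\label{sec:rate}

\begin{question}
Which rates of best $n$-term approximation does MP attain?
\end{question}

\begin{theorem}
\label{th:rate}
Let $\alpha\in(0,1]$ and $0<\gamma<\alpha\sqrt\nu/40-1$. If $\sigma_n(f)\le K(n+1)^{-\gamma}$ for all $n\ge0$, then every realization of cMP$(\alpha)$ satisfies
$$
\|R^nf\|\le C_{\nu,\alpha,\gamma}\,K\,(n+1)^{-\gamma}\qquad(n\ge0).
$$
\end{theorem}

The proof uses two lemmas. Put $s=\alpha/10$, and define the seminorms
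$$
Mu(x)=\Big(\int e^{-s\,d(x,z)}|Wu(z)|^2\,\ud\mu(z)\Big)^{1/2},\qquad x\in\Dbb.
$$
The square of $Mu(x)$ is the energy of $u$ near $x$. A greedy step decreases all these local energies at once.

\begin{lemma}
\label{lem:energy}
If $\sqrt\nu\ge40/\alpha$, then for every realization of cMP$(\alpha)$, every $n$ and every $x$,
$$
MR^{n+1}f(x)^2\le MR^nf(x)^2-\tfrac17\,e^{-s\,d(x,\lambda_n)}|c_n|^2 .
$$
\end{lemma}

\begin{proof}
Write $F=WR^nf$, $G=Wg_{\lambda_n}$ and $e^{-sd(x,z)}=e^{-sd(x,\lambda_n)}(1+\theta(z))$. The triangle inequality gives $|\theta(z)|\le e^{sd(\lambda_n,z)}-1$. By \eqref{eq:iso}, the variation of the local energy is
$$
e^{-sd(x,\lambda_n)}\Big[-|c_n|^2+\int\theta\,\big(|c_n|^2|G|^2-2\re(\bar c_nF\overline G)\big)\,\ud\mu\Big].
$$
Since $|F|\le|c_n|/\alpha$ and $|G|\le1$, the bracket is at most $|c_n|^2(-1+3I/\alpha)$, where
$$
I=\int(e^{sd(\lambda_n,z)}-1)\,|G(z)|\,\ud\mu(z)=\frac{2(\nu-1)}{\nu-2}\int_0^\infty s\,e^{sr}\kappa(r)^{1-2/\nu}\,\ud r .
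$$
As $\nu\ge1600$ and $s\le1/10$, the last integrand is at most $s\,e^{r/10}\cosh^{-98}(r/10)$. Moreover
$$
\int_0^\infty e^t\cosh^{-98}t\,\ud t=\int_0^{\pi/2}\cos^{96}t\,\ud t+\tfrac1{97}\le\sqrt{\tfrac\pi{192}}+\tfrac1{97}<0.139 .
$$
Thus $I\le2.8\,s$, and the bracket is at most $-0.16\,|c_n|^2$.
\end{proof}

The second lemma is a Bernstein inequality, proved in Appendix~\ref{app:bern}. It holds however close the atoms are to each other.

\begin{lemma}
\label{lem:bern}
Let $k$ be an integer with $2\le k<\nu$, and let $q=2/k$. If $u$ is a combination of $n$ atoms, then $\int|Wu|^q\,\ud\mu\le C_{k,\nu}\,n^{1-q/2}\|u\|^q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
We take $K=1$ and let the constants depend on $\nu,\alpha,\gamma$. Put $p=1/(\gamma+\frac12)<2$. Choose the integer $k\in(2\gamma+1,2\gamma+2]$ and put $q=2/k$. Then $q\le1$ and $q<p$. The hypothesis on $\gamma$ gives $sq/2>2/\sqrt\nu$.

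\emph{Step 1: bounds on $M$.} By \eqref{eq:iso} and \eqref{eq:vol}, $\int(Mu)^2\ud\mu\le C\|u\|^2$. For a fixed $x$, let $w=e^{-sd(x,\cdot)/2}|Wu|$. By \eqref{eq:submean}, $\sup w^q\le C\int w^q\ud\mu$. Hence $Mu(x)^q=(\int w^2\ud\mu)^{q/2}\le C\int w^q\ud\mu$. Integrating in $x$, and using \eqref{eq:vol} and Lemma~\ref{lem:bern}, we get
\begin{equation}
\label{eq:Mq}
\int(Mu)^q\,\ud\mu\le C\,n^{1-q/2}\|u\|^q\qquad\text{if $u$ is a combination of $n$ atoms.}
\end{equation}

\emph{Step 2: the distribution of $Mf$.} We claim that $\mu\{Mf>t\}\le Ct^{-p}$ for all $t>0$. For $t\ge1$, this follows from Chebyshev's inequality. For $t<1$, choose $J\ge0$ with $2^J\le t^{-p}<2^{J+1}$. Let $f_j$ be a combination of $2^j$ atoms with $\|f-f_j\|\le2^{-j\gamma}$. Applying \eqref{eq:Mq} to $f_0$ and to the differences $f_j-f_{j-1}$, we obtain
$$
\int(Mf_J)^q\,\ud\mu\le C\sum_{j\le J}2^{j(1-q/2-\gamma q)}\le C\,2^{J(1-q/p)} .
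$$
Since $Mf\le Mf_J+M(f-f_J)$ and $2\gamma p=2-p$,
$$
\mu\{Mf>t\}\le C\,t^{-q}2^{J(1-q/p)}+C\,t^{-2}2^{-2J\gamma}\le C\,t^{-p}.
$$

\emph{Step 3: the recursion.} By \eqref{eq:submean} and Lemma~\ref{lem:energy}, $|WR^nf|\le C\,MR^nf\le C\,Mf$. Therefore
$$
e_n:=\|R^nf\|^2\le\int\min(t_n,C\,Mf)^2\,\ud\mu\le C\,t_n^{2-p}.
$$
It follows that $e_{n+1}\le e_n-\alpha^2t_n^2\le e_n(1-c\,e_n^{1/(2\gamma)})$. So $e_n^{-1/(2\gamma)}$ increases by at least $c/(2\gamma)$ at each step. As $e_0\le1$, this gives $e_n\le C(n+1)^{-2\gamma}$.
\end{proof}

For instance, if $\alpha\sqrt\nu>60$, MP attains the rate $n^{-1/2}$ on the convex hull of the dictionary. By Proposition~\ref{prop:disc}, the theorem also applies to dMP and gMP, with $\alpha'$ in place of $\alpha$. One fixed grid thus attains rates that are defined by the whole continuous dictionary, and it need not be refined as $n$ grows. The constant $40$ has not been optimized.

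\section{Saturation of Matching Pursuit}
\label{sec:sat}

\begin{question}
Is the restriction on $\gamma$ in Theorem~\ref{th:rate} necessary?
\end{question}

\begin{theorem}
\label{th:sat}
For every $\alpha\in(0,1)$ there are constants $C_\alpha$ and $\nu_\alpha$ with the following property. If $\nu\ge\nu_\alpha$, every $f\ne0$ admits a realization of cMP$(\alpha)$ such that
$$
\|R^nf\|\ge\|f\|_*\,(2n)^{-C_\alpha\sqrt\nu}\qquad(n\ge1).
$$
\end{theorem}

Each subtracted atom leaves a small trace at some distance from its center. If this trace is not cancelled from afar, the pursuit must later select an atom close to it, which leaves a new trace further on. We use the freedom left by $\alpha<1$ to prevent such cancellations, and we lead the pursuit along a binary tree. We first bound the influence of distant atoms.

\begin{lemma}
\label{lem:far}
There is a constant $K_\alpha$ such that, if $\sqrt\nu\ge40/\alpha$, every realization of cMP$(\alpha)$ satisfies
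$$
\sum_{k\ge n,\ d(\lambda_k,z)>r}|c_k|\,\kappa(d(\lambda_k,z))\le K_\alpha\,e^{-r}\,t_n\qquad(z\in\Dbb,\ r>0,\ n\ge0).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:vol}, $MR^nf(x)^2\le16t_n^2/s^2$. Summing the inequality of Lemma~\ref{lem:energy} gives
$$
\sum_{k\ge n,\ \lambda_k\in B(x,1)}|c_k|^2\le K_1t_n^2,\qquad K_1=112\,e^s/s^2 .
$$
Let $k_1<k_2<\cdots$ be the indices in this sum, and let $S_l=\sum_{i\ge l}|c_{k_i}|^2$. The same bound with $n=k_l$ gives $S_l\le K_1\alpha^{-2}|c_{k_l}|^2$. Hence $S_{l+1}\le(1-\alpha^2/K_1)S_l$, and
$$
\sum_l|c_{k_l}|\le\sum_l\sqrt{S_l}\le K_2t_n,
$$
where $K_2$ depends only on $\alpha$. If $d(\lambda_k,z)>r$ and $x\in B(\lambda_k,1)$, then \eqref{eq:kappa} gives $\kappa(d(\lambda_k,z))\le16\,e^{1-r}e^{-d(x,z)}$. Average over $x\in B(\lambda_k,1)$ and sum over $k$. The sum of the lemma is then at most $32\,e^{1-r}K_2t_n\int e^{-d(x,z)}\ud\mu(x)$, and \eqref{eq:vol} concludes the proof.
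\end{proof}

\begin{definition}
Given $u\in\Hc$, a point $\lambda$ \emph{reinforces} a point $z$ if $\re\big(\overline{Wu(z)}\,Wu(\lambda)\,Wg_\lambda(z)\big)\le0$.
\end{definition}

In that case, the next residual $u'=u-Wu(\lambda)g_\lambda$ satisfies
\begin{equation}
\label{eq:reinf}
|Wu'(z)|\ge\max\big(|Wu(z)|,\ |Wu(\lambda)|\,\kappa(d(\lambda,z))\big).
\end{equation}
The phase of $Wg_\lambda(z)$ oscillates rapidly with $\lambda$ when $z$ is far away. This allows us to reinforce two points at once, as proved in Appendix~\ref{app:steer}.

\begin{lemma}
\label{lem:steer}
Let $\alpha<1$, $\delta=\frac14\sqrt{1-\alpha}$ and $D=8\pi/\delta$. Let $u\neq0$, and let $x$ be a maximizer of $|Wu|$. Let $z_1,z_2$ lie at distances $d_1,d_2\in[D,\sqrt\nu]$ from $x$, with $d_2\ge32\,d_1$. Then there is a point $\lambda$ with $d(x,\lambda)\le1$ and $|Wu(\lambda)|\ge\alpha\|u\|_*$ that reinforces $z_1$ and $z_2$. The same holds for a single point at a distance in $[D,\sqrt\nu]$.
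\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:sat}]
\emph{Step 1: the tree.} To each dyadic interval $I\subseteq[0,1]$, attach the vertex $(b,a)=(\text{center of }I,|I|)$ of the time-scale half-plane. Join it by Euclidean segments to the vertices of the two halves of $I$. This gives a binary tree $T$. All its edges have the same length $\ell\sqrt\nu$, where $\ell=\frac{\sqrt5}4\log2<1$.

Edges with a common vertex meet at an angle bounded away from zero, and other edges are disjoint. Up to translations and dilations, only finitely many pairs of edges lie within distance $\sqrt\nu$ of each other. Hence there is an absolute constant $c_0\in(0,1]$ such that the distance $d_T$ along the tree satisfies
\begin{equation}
\label{eq:tree}
c_0\min\big(d_T(y,z),\sqrt\nu\big)\le d(y,z)\le d_T(y,z)\qquad(y,z\in T).
\end{equation}
We move $T$ by an isometry so that its root is a maximizer $x_0$ of $|Wf|$.

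\emph{Step 2: the constants.} Put $S=3D/c_0$ and $L_1=2S$. For $i=1,2$ we set
$$
\eta_i=\alpha\,e^{-(L_i+D+1)^2/2},\qquad\text{and choose } r_i\ge L_i+D\text{ with }K_\alpha e^{1-r_i}\le\eta_i/2 .
$$
This is done first for $i=1$. We then choose an integer $J$ with $c_0JS\ge33\,r_1$, put $L_2=2JS$, and treat $i=2$. These constants depend only on $\alpha$. Finally, we take $\nu$ so large that $\sqrt\nu\ge40/\alpha$ and $c_0\ell\sqrt\nu>2r_2$.

Cut each edge into $N=\lfloor\ell\sqrt\nu/S\rfloor>J$ arcs of equal length, which lies in $[S,2S]$. On each edge leading to a right half, merge the first $J$ arcs into one \emph{long} arc. The endpoints of the arcs are called \emph{nodes}, and they form a rooted tree. A node has \emph{type 2} if it is the lower end of a long arc, and \emph{type 1} otherwise. A node of type $i$ is within distance $L_i$ of its parent. Removing the long arcs splits the nodes into infinite chains, called \emph{branches}. By \eqref{eq:tree}:
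\begin{enumerate}
\item[(a)] two distinct nodes are more than $2D$ apart;
\item[(b)] two nodes on different branches are at least $33\,r_1$ apart;
\item[(c)] two distinct nodes of type 2 are more than $2r_2$ apart, since their tree distance is at least $\ell\sqrt\nu$.
\end{enumerate}

\emph{Step 3: the realization.} We maintain a set of \emph{pending} nodes, which initially contains only the root. At step $n$, let $x_n$ be a maximizer of $|WR^nf|$. If a pending node lies within distance $D$ of $x_n$, we say that it is \emph{visited}, and we replace it by its children. In particular, the root is visited at step $0$. By (a), at most one node is visited at each step, and afterwards no pending node lies within distance $D$ of $x_n$. Each branch always contains at most one pending node.

After this update, a pending node of type $i$ is called \emph{exposed} if it lies within distance $r_i$ of $x_n$. The children of a node just visited are exposed. By (b) and (c), at most one node of each type is exposed. If there are two, (b) shows that their distances to $x_n$ satisfy $d_1\le r_1$ and $d_2\ge32\,r_1$. Lemma~\ref{lem:steer} therefore gives an admissible point $\lambda_n$, with $d(x_n,\lambda_n)\le1$, that reinforces every exposed node. If no node is exposed, we take $\lambda_n=x_n$.

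\emph{Step 4: every node is visited at a controlled amplitude.} Let $z$ be a node of type $i$ that becomes pending at step $n$. Then $d(\lambda_n,z)\le L_i+D+1$, so \eqref{eq:kappa} and \eqref{eq:reinf} give $|WR^{n+1}f(z)|\ge\eta_it_n$.

Consider a later step $k$, before the visit of $z$. If $z$ is exposed, the modulus of the transform at $z$ does not decrease. Otherwise $d(\lambda_k,z)>r_i-1$, and this modulus decreases by at most $|c_k|\kappa(d(\lambda_k,z))$. By Lemma~\ref{lem:far}, these losses add up to at most $\eta_it_n/2$. Consequently
$$
t_m\ge|WR^mf(z)|\ge\eta_it_n/2\ge\eta_2t_n/2
$$
for every $m>n$, up to and including the step at which $z$ is visited. In particular, the residual never vanishes. Since $t_m\to0$, the node $z$ is eventually visited.

\emph{Step 5: counting.} The $2^j$ vertices of generation $j$ of $T$ are at most $jN$ arcs away from the root. They are visited at $2^j$ distinct steps $m$, each with $t_m\ge(\eta_2/2)^{jN}t_0$. If $2^{j-1}\le n<2^j$, one of these steps has $m\ge n$. Hence
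$$
\|R^nf\|\ge\|R^mf\|\ge t_m\ge t_0\,(2n)^{-N\log_2(2/\eta_2)} .
$$
Since $N\le\ell\sqrt\nu/S$, the theorem follows.
\end{proof}

Applying Theorem~\ref{th:sat} to a finite combination of atoms, and combining it with Theorem~\ref{th:rate}, we obtain the order of saturation.

\begin{corollary}
For $\alpha\in(0,1)$ and $\nu\ge\nu_\alpha$,
$$
\frac{\alpha\sqrt\nu}{40}-1\ \le\ \gamma_*(\nu,\alpha)\ \le\ C_\alpha\sqrt\nu .
$$
\end{corollary}

For large $\nu$, the barrier is thus far below the number of vanishing moments of $g$, which is about $\nu/2$.

\section{Saturation of Orthogonal Matching Pursuit}
\label{sec:omp}

In OMP$(\alpha)$, the residual $R^nf$ is $f$ minus its orthogonal projection on the span of $g_{\lambda_0},\dots,g_{\lambda_{n-1}}$. The next point satisfies $|WR^nf(\lambda_n)|\ge\alpha\|R^nf\|_*$, and the algorithm stops if $R^nf=0$.

\begin{question}
Does orthogonalization remove the saturation?
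\end{question}

It does not. The next theorem concerns all realizations, and it includes the exact case $\alpha=1$.

\begin{theorem}
\label{th:omp}
There is an absolute constant $C_0$ with the following property. Let $\nu\ge2$, $\alpha\in(0,1]$ and $L=\log(e/\alpha)$, and let $f$ be a finite combination of atoms. Every realization of OMP$(\alpha)$ either stops or satisfies, for some $c>0$,
$$
\|R^nf\|\ge c\,n^{-\gamma}\quad(n\ge1),\qquad\gamma=C_0\big(\sqrt{\nu L}+L\big).
$$
If the expansion of $f$ involves two distinct atoms at a distance less than $\alpha/2$, no realization stops.
\end{theorem}

The proof measures the density of the selected points. Fix a smooth radial function $\varphi\ge0$, supported in $|z|<1/4$, with $\int\varphi\,\ud\omega=1$.

\begin{definition}
The \emph{density} of a set $Z\subset\Dbb$ is $\dens Z=\sup_{x\in\Dbb}\sum_{\lambda\in Z}\varphi(m_x(\lambda))$.
\end{definition}

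A set of finite density has finitely many points in each compact subset of $\Dbb$. The rate at which its atoms can approximate other atoms is limited by the excess of its density over $\nu$.

\begin{proposition}
\label{prop:approx}
Let $\dens Z\le Q$ with $\nu\le Q<\infty$. Let $f$ be a finite combination of atoms whose expansion involves a parameter outside $Z$. Then there is $c>0$ such that
$$
\|f-u\|\ge c\,n^{-(Q-\nu)/2-1}
$$
for every $n\ge1$ and every combination $u$ of $n$ atoms with parameters in $Z$.
\end{proposition}

The residual of OMP vanishes at all the points already selected, and this repels the next point. As a result, the excess density is only of order $\sqrt\nu$.

\begin{proposition}
\label{prop:dens}
The set $Z$ of points selected by any realization of OMP$(\alpha)$ satisfies $\dens Z\le\nu+C(\sqrt{\nu L}+L)$, where $C$ is an absolute constant.
\end{proposition}

These two propositions are proved in Appendices~\ref{app:approx} and \ref{app:dens}.

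\begin{proof}[Proof of Theorem~\ref{th:omp}]
Let $Z$ be the set of selected points. By linear independence, the algorithm stops exactly when all the parameters of $f$ belong to $Z$. Otherwise, Propositions~\ref{prop:approx} and \ref{prop:dens} give the lower bound. Finally, $WR^nf(\lambda_j)=0$ for $j<n$. Lemma~\ref{lem:local}(ii), centered at $\lambda_j$, then gives $d(\lambda_j,\lambda_n)\ge\alpha/2$. So $Z$ cannot contain two points at a smaller distance.
\end{proof}

Proposition~\ref{prop:approx} also applies to a discretized dictionary. Given $\alpha<1$, let $\Lambda_{\rm d}$ be a maximal $\rho$-separated set, with $1-4\rho^2\ge\alpha$. It has finite density, so dMP$(1)$ converges at most polynomially on an atom outside the grid. By Proposition~\ref{prop:disc}, it follows that $\gamma_*(\nu,\alpha)<\infty$ for \emph{every} $\nu\ge2$ and $\alpha<1$.

\section{Related Works}
\label{sec:related}

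The geometric setting, the density radius and the comparison of discrete pursuits with weak continuous ones come from \cite{jd}. Saturation of MP was discovered by DeVore and Temlyakov \cite{dt}. They built a special dictionary in which the error on a sum of two atoms is at least of order $n^{-1/2}$. Further constructions, for MP and OMP, are discussed in \cite{tem,liv,ks}. In these works the dictionary is designed to defeat the algorithm. We know of no earlier determination of the order of saturation in a classical wavelet dictionary.

On the positive side, Livshitz \cite{liv} proved optimal rates for MP when the cumulative coherence is below $1/3$. Optimal results for OMP require a restricted isometry property \cite{cdd} or a compact dictionary \cite{sx}. None of these hypotheses holds here. Elvira, Gribonval, Soussen and Herzet \cite{egsh} studied exact recovery by OMP in continuous dictionaries. They observed that, for Gaussian atoms, the first selected atom is already wrong. Theorem~\ref{th:omp} shows that such errors can have a permanent effect on the rate. Greedy expansions in Szeg\H{o} and Bergman kernels also appear in adaptive Fourier decomposition \cite{qw,qd}, with the rate $n^{-1/2}$ on the convex hull. That method renormalizes the atoms before selecting them, and Theorem~\ref{th:omp} does not cover it.

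Several of our tools have classical sources. The exponential weights of Lemma~\ref{lem:energy} follow the idea of Combes and Thomas \cite{ct}. Lemma~\ref{lem:bern} is a tensor form of the link between rational approximation and finite rank Hankel operators \cite{pel}. Proposition~\ref{prop:approx} is a truncated form of the interpolation theory of Seip \cite{seip}, and it uses the weight of Berndtsson and Ortega-Cerd\`a \cite{bo}. The points selected by OMP resemble Leja points. Energy estimates for such points are found in \cite{pri}, and density estimates for Fekete points in \cite{lo}.

\section{Conclusions}
\label{sec:concl}

In the Cauchy wavelet dictionary, the weak Matching Pursuit is as good as best $n$-term approximation up to an exponent of order $\sqrt\nu$, and this guarantee fails beyond that order. The limit is set by the intrinsic curvature of the dictionary. A grid of fixed density radius already attains it up to a constant factor, and OMP cannot exceed it by more than a constant factor.

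Three problems remain open. Theorem~\ref{th:sat} concerns the worst realization of a weak pursuit, and it says nothing about MP with $\alpha=1$. For OMP we have only a lower bound on the error, and we do not know whether exponents of order $\sqrt\nu$ are attained. Finally, our proofs use holomorphy, so they do not cover other wavelets such as the Mexican Hat.

\appendix

\section{Proof of Lemma~\ref{lem:bern}}
\label{app:bern}

Let $\nu'=\nu/k>1$, and denote by $g'_z$ and $\mu'$ the atoms and the measure of $\Hc_{\nu'}$. Since $\scp{g_x}{g_z}=\scp{g'_x}{g'_z}^k$, the map $g_z\mapsto(g'_z)^{\otimes k}$ extends to a linear isometry $\iota:\Hc_\nu\to\Hc_{\nu'}^{\otimes k}$.

Let $V$ be the span of the $g'_z$ over the $n$ parameters of $u$. Let $P$ be the orthogonal projection on $V$, and let $(e_i)$ be an orthonormal basis of $V$. Since $\iota u\in V^{\otimes k}$, we can write $\iota u=\sum_ie_i\otimes v_i$, with $v_i\in V^{\otimes(k-1)}$ and $\sum_i\|v_i\|^2=\|u\|^2$. Then
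$$
|Wu(z)|=\Big|\sum_i\scp{e_i}{g'_z}\,\scp{v_i}{(Pg'_z)^{\otimes(k-1)}}\Big|\le F(z)\,\|Pg'_z\|^{k-1},\qquad F(z)=\Big\|\sum_i\scp{e_i}{g'_z}\,v_i\Big\| .
$$
By \eqref{eq:iso} in $\Hc_{\nu'}$, the functions $z\mapsto\scp{e_i}{g'_z}$ are orthonormal in $L^2(\mu')$. Hence $\int F^2\ud\mu'=\|u\|^2$ and $\int\|Pg'_z\|^2\ud\mu'\le n$. H\"older's inequality gives $\int|Wu|^{2/k}\ud\mu'\le\|u\|^{2/k}n^{1-1/k}$. The measure $\mu$ is a constant multiple of $\mu'$, which ends the proof. \qed

\section{Proof of Lemma~\ref{lem:steer}}
\label{app:steer}

Center at $x$, and multiply $u$ by a constant so that $u(0)=\|u\|_*=1$. These operations preserve the reinforcement condition. If $|\lambda|\le\delta/\sqrt\nu$, then $d(0,\lambda)\le1$, and Lemma~\ref{lem:local}(i) gives $|Wu(\lambda)|\ge\alpha$ and $|\arg u(\lambda)|\le\pi/4$.

The argument of $Wu(\lambda)Wg_\lambda(z)$ is $\arg u(\lambda)+\theta_z(\lambda)$, where $\theta_z(\lambda)=-\nu\arg(1-\bar\lambda z)$. It is therefore enough to find $|\lambda|\le\delta/\sqrt\nu$ such that each $\theta_{z_i}(\lambda)$ is within $\pi/4$, modulo $2\pi$, of a prescribed value. This value is an argument of $-Wu(z_i)$, and it is arbitrary if $Wu(z_i)=0$.

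On the disk $|\lambda|\le1/2$, the function $\theta_z$ is $2\nu|z|$-Lipschitz. Its derivative in the unit direction $v$ defined by $\bar vz=i|z|$ equals
$$
\nu|z|\,\re\frac1{1-\bar\lambda z}\ \ge\ \frac{\nu|z|}2 .
$$
So $\theta_z$ can be given any value modulo $2\pi$ by a displacement of length at most $2\pi/(\nu|z|)$ along $\pm v$.

Since $d_i\le\sqrt\nu$, we have $d_i/2\le\sqrt\nu|z_i|\le d_i$, and hence $|z_2|\ge16|z_1|$. Starting from $0$, we adjust $\theta_{z_1}$ by a displacement of length at most $4\pi/(D\sqrt\nu)=\delta/(2\sqrt\nu)$. This settles the case of a single point. We then adjust $\theta_{z_2}$ by a displacement of length at most $2\pi/(\nu|z_2|)\le\delta/(32\sqrt\nu)$. This changes $\theta_{z_1}$ by at most $4\pi|z_1|/|z_2|\le\pi/4$. \qed

\section{Proof of Proposition~\ref{prop:approx}}
\label{app:approx}

We use the one-point case of the Ohsawa--Takegoshi theorem \cite{ot}: \emph{if $\psi$ is subharmonic on $\Dbb$ and $\psi(0)>-\infty$, there is a holomorphic function $h_0$ with $h_0(0)=1$ and $\int_\Dbb|h_0|^2e^{-\psi}\ud A\le Ce^{-\psi(0)}$, where $C$ is absolute.}

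Write $f=\sum_i\beta_ig_{y_i}$, with distinct $y_i$, nonzero $\beta_i$ and $y_1\notin Z$. Center at $y_1$. We may assume $n\ge2$. Let $Z_n\subset Z$ be the set of parameters of $u$. We construct $h\in\Hc$ that vanishes on $Z_n$ and at the $y_i$ with $i\ge2$, and satisfies $h(0)=1$ and $\|h\|^2\le Cn^{Q-\nu+2}$. Here $C$ does not depend on $n$ or $Z_n$. This suffices, because $|\beta_1|=|\scp{h}{f-u}|\le\|h\|\,\|f-u\|$.

Let $Z'=\{\lambda\in Z_n:|\lambda|\le1-1/n\}$, and define
$$
v_0(z)=\log|z|^2-\int\log|m_y(z)|^2\,\varphi(y)\,\ud\omega(y),\qquad v=\sum_{\lambda\in Z'}v_0\circ m_\lambda .
$$
The mean of $\log|m_y(z)|$ over the circle $|y|=r$ is $\log\max(|z|,r)$. Hence $v_0\le0$, and $v_0(z)=0$ for $|z|\ge1/4$. In particular $v\le0$, and $v(0)\ge\sum_{\lambda\in Z}v_0(\lambda)>-\infty$. In the sense of distributions,
$$
\tfrac1{4\pi}\Delta v=\sum_{\lambda\in Z'}\delta_\lambda-\sum_{\lambda\in Z'}(\varphi\circ m_\lambda)\,\omega .
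$$
The last measure is at most $Q\omega$, because $|m_\lambda(z)|=|m_z(\lambda)|$. On its support, $1-|z|^2\ge\frac35(1-|\lambda|^2)>\frac1{2n}$ for some $\lambda\in Z'$.

Put $r^2=1-\frac1{2n}$. Define $\Phi(z)=-Q\log(1-|z|^2)$ for $|z|\le r$, and
$$
\Phi(z)=Q\log(2n)+\frac{Qr^2}{1-r^2}\log\frac{|z|^2}{r^2}\qquad(r<|z|<1).
$$
This function is $C^1$. The measure $\frac1{4\pi}\Delta\Phi$ equals $Q\omega$ on $|z|\le r$ and vanishes elsewhere. Thus $\psi=v+\Phi$ is subharmonic, and
$$
e^{\psi(z)}\le e^Q\max\big(1-|z|^2,\tfrac1{2n}\big)^{-Q}.
$$
Let $h_0$ be given by the theorem above. It vanishes on $Z'$, since $e^{-\psi}$ is not integrable near these points. As $2\le\nu\le Q$,
$$
\|h_0\|^2\le C\sup_z\,e^{\psi(z)}(1-|z|^2)^{\nu-2}\le Cn^{Q-\nu+2}.
$$
Finally, let $B$ be the Blaschke product with zeros $Z_n\setminus Z'$ and $y_i$, $i\ge2$. Then $|B(0)|\ge(1-1/n)^n\prod_{i\ge2}|y_i|\ge\frac14\prod_{i\ge2}|y_i|$. The function $h=Bh_0/B(0)$ has the required properties. \qed

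\section{Proof of Proposition~\ref{prop:dens}}
\label{app:dens}

In this appendix all constants are absolute, and unmarked integrals are taken with respect to area. By centering, it is enough to bound $\sum_{\lambda\in Z}\varphi(\lambda)$. Let $z_1,\dots,z_N$ be the first $N$ selected points in the disk $|z|\le1/2$, in their order of selection. We prove a bound independent of $N$.

Let $\Omega=\{|z|<3/4\}$ and $\varepsilon=1/(10\sqrt\nu)$. Let $\chi$ be a fixed smooth radial probability density, rescaled to be supported in $|z|<\varepsilon$. Put $\chi_k=\chi(\cdot-z_k)$ and $\tilde\omega=\nu\,\omega*\chi$.

\medskip\noindent\emph{Step 1: potentials.} Let $u$ be the residual from which $z_k$ was selected, normalized by $\|u\|_*=1$, and let $V_k=\log|Wu|$. Then $V_k\le0$ and $V_k(z_k)\ge\log\alpha$. Since $u$ is holomorphic and vanishes at the earlier points, $\Delta V_k\ge2\pi(\sum_{j<k}\delta_{z_j}-\nu\omega)$. The function $U_k=-V_k*\chi$ is smooth and nonnegative on $\overline\Omega$, and it satisfies
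\begin{equation}
\label{eq:U}
-\Delta U_k\ge2\pi\Big(\sum_{j<k}\chi_j-\tilde\omega\Big),\qquad\int U_k\chi_k\le\log\tfrac1\alpha+C\nu\varepsilon^2\le CL .
\end{equation}
The second bound is the sub-mean inequality for the subharmonic function $V_k+C\nu|z-z_k|^2$, applied with the radial density $\chi*\chi$.

\medskip\noindent\emph{Step 2: an energy.} For Lipschitz functions $\xi\ge0$ that vanish outside $\Omega$, let
$$
\mathcal J_k(\xi)=\int\xi\Big(\sum_{j\le k}\chi_j-\tilde\omega\Big)-\frac1{4\pi}\int|\nabla\xi|^2,\qquad E_k=\sup_\xi\mathcal J_k(\xi).
$$
Clearly $E_0=0$. For $l<m\le N$, split $\xi$ into $\xi_1=\min(\xi,U_m)$ and $\xi_2=(\xi-U_m)_+$, both extended by zero outside $\Omega$. By \eqref{eq:U},
$$
\int\nabla\xi_1\cdot\nabla\xi_2=\int\nabla U_m\cdot\nabla\xi_2\ge2\pi\int\xi_2\Big(\sum_{j\le l}\chi_j-\tilde\omega\Big).
$$
Expanding $\mathcal J_l(\xi_1+\xi_2)$, we obtain
\begin{equation}
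\label{eq:trunc}
\mathcal J_l(\xi)\le\mathcal J_l\big(\min(\xi,U_m)\big)-\frac1{4\pi}\int|\nabla(\xi-U_m)_+|^2 .
\end{equation}

\medskip\noindent\emph{Step 3: the cost of one point.} For $k<N$, let $z_m$ be a point closest to $z_k$ among those with $m>k$, and put $\rho_k=|z_k-z_m|$. By \eqref{eq:trunc}, we may assume $\xi\le U_m$ when computing $E_k$. Put $\zeta=(\xi-U_k)_+$. Applying \eqref{eq:trunc} with the indices $(k-1,k)$ gives
$$
\mathcal J_k(\xi)=\mathcal J_{k-1}(\xi)+\int\xi\chi_k\le E_{k-1}+\int U_k\chi_k+\int\zeta\chi_k-\frac1{4\pi}\int|\nabla\zeta|^2 .
$$
Since $0\le\zeta\le U_m$, \eqref{eq:U} gives $\int\zeta\chi_m\le CL$. The function $\tau=\chi_k-\chi_m$ has integral zero. Comparing $\zeta$ with the logarithmic potential of $\tau$, we get
$$
\int\zeta\tau-\frac1{4\pi}\int|\nabla\zeta|^2\le\frac12\iint\tau(y)\tau(z)\log\frac1{|y-z|}\le\log\Big(2+\frac{\rho_k}\varepsilon\Big)+C .
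$$
Therefore
\begin{equation}
\label{eq:incr}
E_k\le E_{k-1}+CL+\log_+(\rho_k/\varepsilon).
\end{equation}
For $k=N$, we omit the truncation by $U_m$ and replace $\chi_m$ by $\chi(\cdot-1)$, which is supported outside $\Omega$. Then \eqref{eq:incr} holds with $\rho_N=|z_N-1|\le3/2$.

The points $z_k$ with $\rho_k>r$ are pairwise more than $r$ apart, so there are at most $C/r^2$ of them for $r\le3/2$. Hence
$$
\sum_k\log_+(\rho_k/\varepsilon)\le\int_\varepsilon^{3/2}\frac{C\,\ud r}{r^3}\le C\nu,\qquad\text{and so}\qquad E_N\le C(NL+\nu).
$$

\medskip\noindent\emph{Step 4: conclusion.} Let $\xi\ge0$ be smooth and compactly supported in $\Omega$. Optimizing the inequality $\mathcal J_N(t\xi)\le E_N$ over $t>0$ gives
$$
\sum_{k\le N}\int\xi\chi_k\le\int\xi\,\tilde\omega+C\,\|\nabla\xi\|_{L^2}\sqrt{NL+\nu}.
$$
First take a fixed $\xi$ equal to $1$ on $|z|\le0.6$. This gives $N\le C\nu+C\sqrt{NL+\nu}$, hence $N\le C(\nu+L)$. Then take $\xi=\varphi$. Since $|\varphi*\chi-\varphi|\le C\varepsilon^2\le C/\nu$ and $\int\varphi\,\ud\omega=1$,
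$$
\sum_{k\le N}\varphi(z_k)\le\nu+C\big(1+N/\nu+\sqrt{NL+\nu}\big)\le\nu+C\big(\sqrt{\nu L}+L\big).
$$
This is the required bound. \qed

\begin{thebibliography}{99}
\small
\bibitem{bo} B. Berndtsson and J. Ortega-Cerd\`a, On interpolation and sampling in Hilbert spaces of analytic functions, \emph{J. Reine Angew. Math.} 464 (1995).
\bibitem{cdd} A. Cohen, W. Dahmen and R. DeVore, Orthogonal matching pursuit under the restricted isometry property, \emph{Constr. Approx.} 45 (2017).
\bibitem{ct} J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973).
\bibitem{dp} I. Daubechies and T. Paul, Time-frequency localisation operators, a geometric phase space approach II: the use of dilations, \emph{Inverse Problems} 4 (1988).
\bibitem{dt} R. DeVore and V. Temlyakov, Some remarks on greedy algorithms, \emph{Adv. Comput. Math.} 5 (1996).
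\bibitem{egsh} C. Elvira, R. Gribonval, C. Soussen and C. Herzet, When does OMP achieve exact recovery with continuous dictionaries?, arXiv:1904.06311.
\bibitem{hkz} H. Hedenmalm, B. Korenblum and K. Zhu, \emph{Theory of Bergman Spaces}, Springer, 2000.
\bibitem{hkpa} N. Holighaus, G. Koliander, Z. Pr\r{u}\v{s}a and L. D. Abreu, Characterization of analytic wavelet transforms and a new phaseless reconstruction algorithm, arXiv:1906.00738.
\bibitem{jd} L. Jacques and C. De Vleeschouwer, A geometrical study of matching pursuit parametrization, \emph{IEEE Trans. Signal Process.} 56 (2008), arXiv:0801.3372.
\bibitem{ks} J. Klusowski and J. Siegel, Sharp convergence rates for matching pursuit, arXiv:2307.07679.
\bibitem{lo} N. Lev and J. Ortega-Cerd\`a, Equidistribution estimates for Fekete points on complex manifolds, arXiv:1210.8059.
\bibitem{liv} E. Livshitz, On greedy algorithms with bounded cumulative coherence, arXiv:0911.1500.
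\bibitem{mz} S. Mallat and Z. Zhang, Matching pursuits with time-frequency dictionaries, \emph{IEEE Trans. Signal Process.} 41 (1993).
\bibitem{ot} T. Ohsawa and K. Takegoshi, On the extension of $L^2$ holomorphic functions, \emph{Math. Z.} 195 (1987).
\bibitem{prk} Y. Pati, R. Rezaiifar and P. Krishnaprasad, Orthogonal matching pursuit: recursive function approximation with applications to wavelet decomposition, \emph{Proc. 27th Asilomar Conf.}, 1993.
\bibitem{pel} V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.
\bibitem{pri} I. Pritsker, Equidistribution of points via energy, arXiv:1307.6076.
\bibitem{qw} T. Qian and Y. Wang, Adaptive Fourier series, a variation of greedy algorithm, \emph{Adv. Comput. Math.} 34 (2011).
\bibitem{qd} W. Qu and P. Dang, Rational approximation in the Bergman spaces, arXiv:1803.04609.
\bibitem{seip} K. Seip, Beurling type density theorems in the unit disk, \emph{Invent. Math.} 113 (1993).
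\bibitem{sx} J. Siegel and J. Xu, Optimal convergence rates for the orthogonal greedy algorithm, arXiv:2106.15000.
\bibitem{sil} A. Sil'nichenko, Rate of convergence of greedy algorithms, \emph{Math. Notes} 76 (2004).
\bibitem{tem} V. Temlyakov, \emph{Greedy Approximation}, Cambridge University Press, 2011.
\end{thebibliography}

\end{document}
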